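\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\def\C{\mathbb{C}}
\def\G{\mathbb{G}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\O{\mathcal{O}}
\DeclareMathOperator{\Proj}{Proj}

\begin{document}

\title[Log-concavity and isolated fixed points]{Log-concavity of Duistermaat--Heckman polynomials of actions with isolated fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gao and Yuan recently proved that the polynomial of a flat vector arrangement, a generalization of the Alexander polynomial of a special alternating link, has log-concave coefficients. We extend this from the toric varieties of flat zonotopes to all polarized projective varieties on which the multiplicative group acts with finitely many fixed points. One consequence is that the generalized Vandermonde determinant $\det(q^{a_ib_j})$, divided by $(q-1)^{\binom n2}$, has log-concave coefficients, and likewise in every Lie type. We express the coefficients as products of consecutive nef classes on a variety dominating all the geometric invariant theory quotients, and apply the Khovanskii--Teissier inequality.
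\end{abstract}

\maketitle

\section{Introduction}

K\'alm\'an, M\'esz\'aros and Postnikov \cite{KMP} attached a polynomial to every finite set of vectors lying on an affine hyperplane, and Gao and Yuan \cite{GY} recently showed that its coefficients $a_k$ are log-concave:
\[
a_{k-1}a_{k+1}\le a_k^2 .
\]
This contains the theorem of Hafner, M\'esz\'aros and Vidinas \cite{HMV} on Alexander polynomials of special alternating links. The $h$-vector of a realizable matroid is also log-concave \cite{Huh,BST}. Both sequences can be read from the Duistermaat--Heckman measure of a $\G_m$-action with isolated fixed points. The variety is the toric variety of a zonotope in the first case, when the vectors are integral, and the closure of a linear space in $(\P^1)^n$ in the second. We address the question whether log-concavity holds for every such action, and we show that it does.

Let $X$ be an irreducible complex projective variety of dimension $d\ge1$, possibly singular, with an action of $\G_m$. Let $L$ be an ample linearized line bundle, and let $A_{m,w}$ be the subspace of weight $w$ in $H^0(X,L^m)$. The \emph{Duistermaat--Heckman measure} is the weak limit
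\[
\rho(s)\,ds=\lim_{m\to\infty}m^{-d}\sum_{w}\dim A_{m,w}\cdot\delta_{w/m}.
\]

\begin{theorem}\label{main}
Suppose that $X$ has finitely many fixed points. Then there is a Laurent polynomial $P(q)=\sum_k a_kq^k$ such that
\[
\int_\R e^{\xi s}\rho(s)\,ds=\Big(\frac{e^\xi-1}{\xi}\Big)^dP(e^\xi).
\]
The numbers $a_k$ are nonnegative and form a log-concave sequence with no internal zeros. If $d\ge3$, they satisfy the stronger inequality
\begin{equation}\label{strong}
\big((d-2)a_{k-1}+a_k\big)\big(a_k+(d-2)a_{k+1}\big)\le(d-1)^2a_k^2 .
\end{equation}
\end{theorem}

We call $P$ the \emph{Duistermaat--Heckman polynomial}. For flag varieties the theorem gives the following.

\begin{corollary}\label{weyl}
Let $W$ be the Weyl group of a reduced root system with $N$ positive roots. Let $\lambda$ be a regular dominant weight and $\mu$ a regular dominant coweight. Then
\[
(q-1)^{-N}\sum_{\sigma\in W}(-1)^{\ell(\sigma)}q^{\langle\sigma\lambda-\lambda,\mu\rangle}
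\]
is a Laurent polynomial whose coefficients are nonnegative and log-concave with no internal zeros. In particular, this holds for
\[
(q-1)^{-\binom n2}\det\big(q^{b_ic_j}\big)_{1\le i,j\le n}
\]
whenever $b_1<\dots<b_n$ and $c_1<\dots<c_n$ are integers.
\end{corollary}

For example, $b=c=(0,1,3)$ gives the sequence $1,3,4,4,3,2,1$. It attains equality in \eqref{strong} at its first term.

We describe the earlier arguments and what has to be added to them. The function $\rho$ is log-concave by work of Graham \cite{Graham} and Okounkov \cite{Okounkov}. It is obtained from the sequence $a_k$ by $d$ convolutions with the unit interval, and log-concavity cannot in general be recovered after a convolution. Berget, Spink and Tseng \cite{BST} wrote the $h$-vector of a matroid in terms of products of consecutive hypersimplex classes $\gamma_i$, and deduced log-concavity using the relation
\begin{equation}\label{relation}
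\gamma_i\,(\gamma_{i-1}-2\gamma_i+\gamma_{i+1})=0,
\end{equation}
which goes back to Klyachko \cite{Klyachko}. The proof of Gao and Yuan also rests on mixed volumes and hypersimplices. Our contribution is to construct nef classes satisfying \eqref{relation} for an arbitrary $X$, and to identify their consecutive products with the coefficients of $P$. The classes are pulled back from the quotients of $X$ at integer levels to a common model, as in the construction of Altmann and Hausen \cite{AH}. The relation holds because the fixed points are isolated. The last step, from \eqref{relation} to \eqref{strong}, follows the idea of \cite{BST}.

The scope of the result should be stated. We know of no place where Theorem \ref{main} was conjectured, so it solves an extension problem rather than a named conjecture. It does not reach Fox's trapezoidal conjecture for general alternating links, which remains open \cite{CFHKT}. In Section \ref{s:examples} we show that two other natural extensions are false. The Betti numbers of a smooth $X$ as in the theorem need not be log-concave. Also, the log-concavity of the sandpile polynomial of a graph does not extend to Eulerian digraphs.

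\section{Cardinal splines}

Throughout we write $r=d-1$. Let $B$ be the convolution of $d$ copies of the indicator function of $[0,1]$. It is supported on $[0,d]$, and
\begin{equation}\label{laplace}
\int_\R e^{\xi s}B(s)\,ds=\Big(\frac{e^\xi-1}{\xi}\Big)^d .
\end{equation}

\begin{definition}
The \emph{polar form} of a polynomial $f$ of degree at most $r$ is the unique symmetric polynomial $\hat f(s_1,\dots,s_r)$ that is affine in each variable and satisfies $\hat f(s,\dots,s)=f(s)$.
\end{definition}

The next lemma is classical \cite{deBoor,Ramshaw}.

\begin{lemma}\label{l:spline}
Let $r\ge1$, let $f$ be a polynomial of degree at most $r$, and let $i\in\Z$. For $i\le s\le i+1$,
\[
f(s)=\sum_{k=i-r}^{i}\hat f(k+1,\dots,k+r)\,B(s-k).
\]
\end{lemma}

\begin{proof}
Marsden's identity \cite[Chapter IX]{deBoor} states that, for all real $s$ and $y$,
\[
(s-y)^r=\sum_{k\in\Z}(k+1-y)\cdots(k+r-y)\,B(s-k).
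\]
On $[i,i+1]$ only the terms with $i-r\le k\le i$ contribute. This proves the lemma for the polynomials $(s-y)^r$, and these span the polynomials of degree at most $r$.
\end{proof}

\section{Quotients by the multiplicative group}

We recall some geometric invariant theory \cite{MFK,BP}. From now on $X$ has finitely many fixed points. The ring $A=\bigoplus_{m,w}A_{m,w}$ is a finitely generated domain. For $x\in X$, put
\[
I(x)=\{\,w/m \mid m>0\text{ and }f(x)\ne0\text{ for some }f\in A_{m,w}\,\}\subset\Q .
\]
If $p$ is a fixed point, then $I(p)$ consists of a single integer $w(p)$, determined by the character of $\G_m$ on the fiber $L_p$. If $x$ is not fixed, the closure of its orbit contains two fixed points $p,p'$ with $w(p)<w(p')$, and
\[
I(x)=[w(p),w(p')]\cap\Q .
\]
Thus \emph{the endpoints of $I(x)$ are always integers}. For general $x$ they are the least and the greatest of the numbers $w(p)$, which we denote by $w_-$ and $w_+$.

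For rational $s\in[w_-,w_+]$, let
\[
R_s=\bigoplus_{m\ge0,\ ms\in\Z}A_{m,ms},\qquad X_s=\Proj R_s .
\]
The ring $R_s$ is finitely generated, and the semistable locus $\{x\mid s\in I(x)\}$ maps onto $X_s$ by an invariant morphism. If $s$ is an endpoint of $I(x)$, then $x$ has the same image as the fixed point of weight $s$ in the closure of its orbit. In particular, the irreducible varieties $X_{w_-}$ and $X_{w_+}$ are points.

Let $K=\C(X)^{\G_m}$, a field of transcendence degree $r$. For $w_-<s<w_+$, a general point of $X$ is stable, and the function field of $X_s$ is $K$.

Let $\nu$ be the order of the kernel of the action. The density $\rho$ vanishes outside $[w_-,w_+]$ and is continuous in the interior. At rational interior points it is given by
\begin{equation}\label{density}
\rho(s)=\frac1\nu\lim_{m}\frac{\dim A_{m,ms}}{m^{r}},
\end{equation}
where $m$ tends to infinity through sufficiently divisible integers \cite{BP,Okounkov}.

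If $d=1$, then $K=\C$ and $\rho$ is constant on $(w_-,w_+)$. In that case $P$ is a positive multiple of $q^{w_-}+\dots+q^{w_+-1}$, and Theorem \ref{main} is clear. In the rest of the proof we assume $r\ge1$.

Fix $m>0$ such that, for each integer $i\in[w_-,w_+]$, the ring $\bigoplus_{l}A_{lm,lmi}$ is generated by
\[
V_i=A_{m,mi}.
\]
Then $V_i$ embeds $X_i$ in a projective space, and $i\in I(x)$ if and only if some element of $V_i$ is nonzero at $x$. Ratios of elements of $V_i$ lie in $K$. We may therefore choose a smooth projective variety $Y$ with function field $K$ on which all the induced maps
\[
\pi_i:Y\longrightarrow X_i
\]
are morphisms.

\begin{definition}
For an integer $i\in[w_-,w_+]$, let $M_i=\pi_i^*\O(1)$ and
\[
\gamma_i=\frac1m\,c_1(M_i)\in A^1(Y)_\Q .
\]
For all other integers $i$, let $\gamma_i=0$.
\end{definition}

Each $\gamma_i$ is nef. It is big for $w_-<i<w_+$, since $\pi_i$ is then birational, and it is zero for every other $i$. Choose nonzero elements $v_i\in V_i$. We identify $M_i$ with the subsheaf of the constant sheaf $K$ generated over $\O_Y$ by $V_i/v_i$.

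\section{Intersection numbers on the common model}

We omit the degree map when writing products of $r$ divisor classes on $Y$. For $i\in\Z$ and $s\in\R$, put
\[
\ell_i(s)=(i+1-s)\gamma_i+(s-i)\gamma_{i+1}.
\]

\begin{lemma}\label{l:volume}
For $i<s<i+1$, we have $\nu\,r!\,\rho(s)=\ell_i(s)^r$.
\end{lemma}

\begin{proof}
Both sides vanish unless $w_-\le i<w_+$. By continuity we may assume that $s=i+b/(a+b)$ with positive integers $a,b$. Put $m'=m(a+b)$, and consider the span of products
\[
U=V_i^{\,a}\,V_{i+1}^{\,b}\subset A_{m',m's}.
\]
Suppose $s\in I(x)$. The endpoints of $I(x)$ are integers, so $I(x)$ contains both $i$ and $i+1$. Hence some element of $U$ is nonzero at $x$. It follows that $U$ has no base point on $X_s$. So $\O_{X_s}(m')$ is an ample line bundle, and it is the pullback of $\O(1)$ under the morphism defined by $U$.

On $Y$, the same space $U$ defines a morphism under which $\O(1)$ pulls back to $M_i^a\otimes M_{i+1}^b$. The varieties $X_s$ and $Y$ are birational, and the two morphisms agree as rational maps. The two line bundles therefore have the same top self-intersection, and
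\[
\dim A_{lm',lm's}=\frac{l^r}{r!}\big(am\gamma_i+bm\gamma_{i+1}\big)^r+O(l^{r-1})
=\frac{(lm')^r}{r!}\,\ell_i(s)^r+O(l^{r-1}).
\]
Now apply \eqref{density}.
\end{proof}

The next lemma is the main use of the hypothesis on fixed points.

\begin{lemma}\label{l:relation}
For $w_-<i<w_+$, the class $2\gamma_i-\gamma_{i-1}-\gamma_{i+1}$ is effective. For every integer $i$,
\[
\gamma_i\,(\gamma_{i-1}-2\gamma_i+\gamma_{i+1})=0\quad\text{in }A^2(Y)_\Q .
\]
\end{lemma}

\begin{proof}
We may assume $w_-<i<w_+$, since otherwise $\gamma_i=0$. By the choice of $m$,
\[
V_{i-1}V_{i+1}\subset A_{2m,2mi}=V_i^{\,2}.
\]
Thus the elements of $V_{i-1}V_{i+1}$ are sections of $\O(2)$ on $X_i$. Let $Z\subset X_i$ be their common zero set.

Their pullbacks to $Y$ generate the subsheaf $\phi\cdot M_{i-1}M_{i+1}$ of $M_i^2$, where $\phi=v_{i-1}v_{i+1}/v_i^2\in K$. This subsheaf is invertible. It therefore equals $M_i^2(-E)$ for an effective divisor $E$ with support $\pi_i^{-1}(Z)$, and
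\[
[E]=m\,(2\gamma_i-\gamma_{i-1}-\gamma_{i+1}).
\]

We claim that $Z$ is finite. A point of $X_i$ is the image of some $x$ with $i\in I(x)$. If $i$ is not an endpoint of $I(x)$, then $i-1$ and $i+1$ both lie in $I(x)$, so the image of $x$ is not in $Z$. If $i$ is an endpoint, then $x$ has the same image as a fixed point. There are finitely many fixed points, and the claim follows.

Choose an element of $V_i$ that vanishes at no point of $Z$. It gives a section of $M_i$ with no zero on $E$. Hence $\gamma_i\cdot[E]=0$.
\end{proof}

We will use the relation in the following form.

\begin{lemma}\label{l:affine}
For integers $u<v$, the map
\[
j\longmapsto\gamma_{u+1}\gamma_{u+2}\cdots\gamma_{v-1}\cdot\gamma_j
\]
is affine on $\{u,u+1,\dots,v\}$.
\end{lemma}

\begin{proof}
For $u<j<v$, the second difference at $j$ is a multiple of $\gamma_j(\gamma_{j-1}-2\gamma_j+\gamma_{j+1})$.
\end{proof}

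\begin{proposition}\label{p:coefficients}
Define
\[
a_k=\frac{1}{\nu\,r!}\,\gamma_{k+1}\gamma_{k+2}\cdots\gamma_{k+r}.
\]
Then $\rho(s)=\sum_ka_kB(s-k)$ for all $s\notin\Z$.
\end{proposition}

\begin{proof}
Fix $i\in\Z$. We first show that, for every integer $v\ge i$,
\begin{equation}\label{right}
\ell_i(i+1)\cdots\ell_i(v)=\gamma_{i+1}\cdots\gamma_v .
\end{equation}
For $v=i$ both products are empty. Let $v>i$, assume \eqref{right} for $v-1$, and put $\Omega=\gamma_{i+1}\cdots\gamma_{v-1}$. By Lemma \ref{l:affine}, the map $j\mapsto\Omega\gamma_j$ is affine on $\{i,\dots,v\}$. It agrees with the affine map $j\mapsto\Omega\,\ell_i(j)$ at $j=i$ and $j=i+1$, and hence at $j=v$. This proves \eqref{right}. By the same argument, for every integer $u\le i+1$,
\begin{equation}\label{left}
\ell_i(u)\cdots\ell_i(i)=\gamma_u\cdots\gamma_i .
\end{equation}

Let $i-r\le k\le i$. Multiplying \eqref{left} for $u=k+1$ by \eqref{right} for $v=k+r$, we get
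\[
\ell_i(k+1)\cdots\ell_i(k+r)=\nu\,r!\,a_k .
\]
The left side is the polar form of the polynomial $\ell_i(s)^r$, evaluated at $(k+1,\dots,k+r)$. The assertion on the interval $(i,i+1)$ now follows from Lemmas \ref{l:spline} and \ref{l:volume}.
\end{proof}

\section{Log-concavity}

We use two standard facts about nef classes on an irreducible projective variety of dimension $r$ \cite[Section 1.6]{Lazarsfeld}. A product of $r$ nef and big classes is positive. If $\alpha,\beta$ are nef and $\Omega$ is a product of $r-2$ nef classes, then the Khovanskii--Teissier inequality holds:
\[
(\Omega\alpha^2)(\Omega\beta^2)\le(\Omega\alpha\beta)^2 .
\]

\begin{proof}[Proof of Theorem \ref{main}]
Take $a_k$ as in Proposition \ref{p:coefficients}. If $w_-\le k\le w_+-d$, all the factors of $a_k$ are nef and big, so $a_k>0$. For any other $k$, one of the factors is zero. Hence $P$ is a Laurent polynomial with nonnegative coefficients and no internal zeros. The integral formula follows from Proposition \ref{p:coefficients} and \eqref{laplace}.

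Suppose $r=1$. By the first part of Lemma \ref{l:relation}, we have $2a_k\ge a_{k-1}+a_{k+1}$ whenever $a_k>0$. As there are no internal zeros, the sequence is log-concave.

Suppose $r\ge2$, and put
\[
\alpha=\gamma_{k+1},\qquad\beta=\gamma_{k+r},\qquad\Omega=\frac{1}{\nu\,r!}\,\gamma_{k+2}\cdots\gamma_{k+r-1}.
\]
Then $\Omega\alpha\beta=a_k$. By Lemma \ref{l:affine}, the function $j\mapsto\Omega\alpha\gamma_j$ is affine on $\{k,\dots,k+r\}$. Its values at the two ends are $a_{k-1}$ and $a_k$. Similarly, $j\mapsto\Omega\beta\gamma_j$ is affine on $\{k+1,\dots,k+r+1\}$, with values $a_k$ and $a_{k+1}$ at the ends. Evaluating the first at $j=k+1$ and the second at $j=k+r$, we find
\[
\Omega\alpha^2=\frac{(r-1)a_{k-1}+a_k}{r},\qquad
\Omega\beta^2=\frac{a_k+(r-1)a_{k+1}}{r}.
\]
The Khovanskii--Teissier inequality is now exactly \eqref{strong}. By the Cauchy--Schwarz inequality, the left side of \eqref{strong} is at least
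\[
\big(a_k+(r-1)\sqrt{a_{k-1}a_{k+1}}\,\big)^2 .
\]
Taking square roots gives $\sqrt{a_{k-1}a_{k+1}}\le a_k$.
\end{proof}

When $X$ is smooth, the localization formula of Duistermaat and Heckman \cite{DH} reads
\begin{equation}\label{localization}
(q-1)^dP(q)=\sum_{p}\frac{q^{w(p)}}{e(p)} .
\end{equation}
The sum is over the fixed points, and $e(p)$ is the product of the weights on $T_pX$. Signs are chosen so that these weights are positive at the point where $w(p)=w_+$.

\begin{proof}[Proof of Corollary \ref{weyl}]
Let $X$ be the full flag variety of the root system, so that $d=N$, and let $L$ be the ample line bundle of $\lambda$. The coweight $\mu$ defines an action of $\G_m$ through the adjoint group. Since $\mu$ is regular, the fixed points $p_\sigma$ are indexed by $W$. After inverting the action if necessary, we may linearize $L$ so that
\[
w(p_\sigma)=\langle\sigma\lambda-\lambda,\mu\rangle,\qquad
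e(p_\sigma)=(-1)^{\ell(\sigma)}\prod_{\alpha>0}\langle\alpha,\mu\rangle .
\]
By \eqref{localization}, the expression in the corollary is a positive multiple of $P$. In type $A_{n-1}$, the alternating sum is the stated determinant up to a power of $q$.
\end{proof}

\section{Examples and counterexamples}\label{s:examples}

\begin{example}
Let $Q\subset\R^d$ be a $d$-dimensional lattice polytope, and let $h$ be an integral linear function that is constant on no edge of $Q$. Theorem \ref{main} applies to the toric variety of $Q$, and $\rho(s)\,ds$ is the pushforward of Lebesgue measure by $h$.

Suppose $Q$ is the zonotope of integer vectors $u_1,\dots,u_n$ with heights $c_i=h(u_i)>0$. Tile $Q$ by parallelepipeds, one for each basis $S$, and let $b(S)$ be the height of the lowest vertex of the tile of $S$. Integrating over each tile gives
\[
P(q)=\sum_S\big|\det(u_i)_{i\in S}\big|\;q^{b(S)}\prod_{i\in S}\frac{1+q+\dots+q^{c_i-1}}{c_i}.
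\]
This polynomial is therefore log-concave. When every $c_i$ equals $1$, we recover the theorem of Gao and Yuan for integer vectors.
\end{example}

We close with the two extensions that fail. Let $H_n$ be the variety of complete flags $F_\bullet$ in $\C^n$ such that $DF_i\subset F_{i+2}$ for $i\le n-2$, where $D$ is a diagonal matrix with distinct eigenvalues. By \cite{DPS}, it is smooth and connected, and a general one-parameter group of diagonal matrices acts on it with finitely many fixed points. Its Betti number in degree $2k$ is the generalized Eulerian number $b_k$. This is the number of permutations $\sigma$ of $\{1,\dots,n\}$ with exactly $k$ pairs $(i,j)$ satisfying
\[
i<j\le i+2\quad\text{and}\quad\sigma_i>\sigma_j .
\]

\begin{proposition}
For $n\ge14$, the sequence $b_0,b_1,b_2,\dots$ is not log-concave.
\end{proposition}

\begin{proof}
Clearly $b_0=1$. Suppose $\sigma$ has exactly one such pair. Since $\sigma$ has a descent, the pair has the form $(i,i+1)$. The remaining conditions then force $\sigma$ to be the transposition of $i$ and $i+1$. Hence $b_1=n-1$.

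The even Betti numbers of $H_n$ are positive up to the top degree, so log-concavity would give $b_k\le(n-1)^k$. It would follow that $b_0+b_1+b_2+b_3\le n^3$. On the other hand, a permutation that increases on the first $\lfloor n/2\rfloor$ positions and on the remaining ones has at most three such pairs. There are $\binom{n}{\lfloor n/2\rfloor}$ of these permutations, and this exceeds $n^3$ for $n\ge14$.
\end{proof}

Now let $G$ be a connected Eulerian digraph with a sink $z$, multiple arcs being allowed. A \emph{parking function} \cite{PS} assigns a nonnegative integer $f(v)$ to each vertex $v\ne z$, subject to one condition: every nonempty set $S$ of such vertices contains a vertex $v$ with more than $f(v)$ arcs going from $v$ to the complement of $S$. Let $h_k$ be the number of parking functions with sum $k$. Up to reversal and a shift, $\sum_kh_kq^k$ is the sandpile polynomial studied by Perrot and Pham \cite{PP} and by Chan \cite{Chan}. For an undirected graph, $(h_k)$ is the $h$-vector of the cographic matroid, and it is log-concave by \cite{Huh}.

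\begin{proposition}
There is an Eulerian digraph on three vertices for which $(h_k)$ is not log-concave. In particular, its sandpile polynomial is not a Duistermaat--Heckman polynomial.
\end{proposition}

\begin{proof}
Take vertices $z,u,v$, and give the arcs
\[
u\to z,\quad v\to z,\quad u\to v,\quad v\to u,\quad z\to u,\quad z\to v
\]
the multiplicities $4,4,4,1,7,1$, in this order. The digraph is Eulerian. The parking functions are the pairs with $f(u)\le7$, $f(v)\le4$ and $\min\{f(u),f(v)\}\le3$. Counting them by their sum gives
\[
1,\ 2,\ 3,\ 4,\ 5,\ 5,\ 5,\ 5,\ 3,\ 2,\ 1,
\]
and $3^2<5\cdot2$.
\end{proof}

\end{document}
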